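\documentclass[pra,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PV}{\mathrm{P}\!\!\int}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eqr}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Damping laws for the breathing of a trapped impurity in a one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity in a Bose gas performs damped breathing oscillations after its trap is suddenly opened. Johnson {\em et al.} [EPL {\bf 98}, 26001 (2012)] described them with a Gaussian ansatz for the impurity and coherent states for the phonons. We solve their impurity-phonon model, for a homogeneous one-dimensional gas at zero temperature, with no ansatz, dipole approximation or cutoff. We prove that the solution is exact in the weak-coupling limit, uniformly in time and for every quench. For a large ratio $r$ of trap frequencies the whole oscillation is given by two scaling functions, which we determine. The damping time grows as $\sqrt r$, and the frequency shift is negligible compared with the damping rate. For every $r$ the maximum width finally relaxes as $\exp[-C(t\ln t)^{2/3}]$ with an explicit constant, rather than exponentially. For small quenches the variational damping rate is too low by a factor that can be arbitrarily large.
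\end{abstract}

\maketitle

\section{Introduction}

Species-selective potentials make it possible to hold a few atoms in their own trap inside an ultracold gas, and to watch them lose energy to it. Catani {\em et al.}~\cite{Catani} did this in one dimension. After opening the impurity trap they saw damped oscillations of the impurity width, at a frequency that hardly depended on the coupling to the gas.

Johnson {\em et al.}~\cite{Johnson} gave a variational theory of these oscillations at zero temperature, in which damping arises from the emission of phonons. Later work has used time-dependent density-matrix renormalisation~\cite{Peotta}, polaron wavefunctions~\cite{Grusdt}, and quantum Brownian motion with a coupling linearised in the impurity position~\cite{Peotta,Lampo,Ostmann}. The linearised theories give a damping rate that is independent of the amplitude, but they require a slow impurity. Closest to our approach, Daley, Fedichev and Zoller~\cite{Daley} used the Born-Markov approximation to obtain rate equations for the level populations without linearising (see also~\cite{Lena}). For a supersonic atom in a three-dimensional gas they estimated an algebraic cooling law. Master equations of this type were justified by Davies~\cite{Davies}, and for all times by Merkli~\cite{Merkli} in the case of finitely many levels and a regular thermal bath.

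In this article we determine the oscillation without restricting its amplitude. We first prove that a Davies master equation gives the width at all times, although the impurity has infinitely many levels and the coupling is singular at both small and large momenta. We then solve this equation asymptotically. The key step is to find the decay rates and energy shifts of highly excited levels, where phonons emitted at different points of the orbit interfere.

Our main results are the scaling form (\ref{eq:scaling})--(\ref{eq:moments}) of the oscillation after a large quench and the late-time law (\ref{eq:tail}). To our knowledge both are new, and neither can be obtained from a damped harmonic oscillator. The longer estimates are given in two appendices.

\section{Model}

An impurity of mass $m_a$ moves in a homogeneous one-dimensional gas of bosons with mass $m_b$, density $n_0$ and interaction strength $g$. The impurity-boson interaction strength is $\eta g$. At $t=0$ the frequency of the impurity trap drops from $\Omega_1$ to $\Omega_2$. We set $\hbar=m_a=\Omega_2=1$ and write
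\begin{equation}
m=\frac{m_b}{m_a},\quad r=\frac{\Omega_1}{\Omega_2},\quad \mu=gn_0,\quad \lambda=|\eta| g\sqrt{n_0}. \nonumber
\end{equation}
In the thermodynamic limit, the impurity-phonon Hamiltonian of~\cite{Johnson} is $H=H_a+H_b+\lambda V$, with
\begin{subequations}\label{eq:H}
\begin{align}
H_a&=a^\dag a,\qquad H_b=\int\dd q\,\omega_q b_q^\dag b_q,\\
V&=\int\dd q\,v_q\big(\ee^{\ii qx}b_q+\ee^{-\ii qx}b_q^\dag\big).
\end{align}
\end{subequations}
Here $x=(a+a^\dag)/\sqrt2$, $\epsilon_q=q^2/2m$, $\omega_q=\sqrt{\epsilon_q(\epsilon_q+2\mu)}$ and $v_q^2=\epsilon_q/2\pi\omega_q$. Since $\int\dd q\,v_q^2/\omega_q$ is finite,
\begin{equation}\label{eq:form}
|\langle\Psi,V\Psi\rangle|\le C\|\Psi\|\,\|H_b^{1/2}\Psi\|,
\end{equation}
so $H$ is defined as a quadratic form without a cutoff. The parameters $m,\mu>0$ are arbitrary but fixed, and $C$ denotes constants that may depend on them.

The initial state is any normalised state whose mean energy in the tight trap exceeds the lowest possible value by an amount that vanishes as $\lambda\to0$. It may therefore be bare or dressed with phonons. As in~\cite{Johnson}, the width is defined by $\sigma^2=2\langle x^2\rangle$.

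The bare ground state $\chi_1$ of the tight trap occupies only even levels $\ket n$ of the final trap. With $\zeta=(r-1)/(r+1)$, its density matrix has, for even $n$,
\begin{subequations}\label{eq:initial}
\begin{align}
\rho_{nn}(0)&=\sqrt{1-\zeta^2}\,\binom{n}{n/2}\Big(\frac\zeta2\Big)^n,\\
\rho_{n+2,n}(0)&=-\zeta\sqrt{\frac{n+1}{n+2}}\,\rho_{nn}(0).
\end{align}
\end{subequations}

\section{Breathing oscillations in the weak-coupling regime}\label{sec:weak}

We label a phonon by its frequency $\omega$ and introduce
\begin{equation}
y(\omega)=\frac{q^2}{2}=m\big(\sqrt{\omega^2+\mu^2}-\mu\big),\quad
w(\omega)=\sqrt{\frac{2y(\omega)}{\omega^2+\mu^2}}, \nonumber
\end{equation}
so that $\int\dd q\,v_q^2$ becomes $\int_0^\infty\dd\omega\,w/2\pi$. For $q>0$ we write $\bra j\ee^{-\ii qx}\ket n=(-\ii)^{n-j}T_{jn}(y)$. The functions $T_{jn}=(-1)^{n-j}T_{nj}$ are real, and for $k=n-j\ge0$ they are given by Laguerre polynomials,
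\begin{equation}
T_{jn}(y)=\sqrt{j!/n!}\;y^{k/2}\ee^{-y/2}L_j^{(k)}(y). \nonumber
\end{equation}
Let $M_{nk}=T_{n-k,n}(y(k))$, with $M_{nk}=0$ for $k>n$. In units of $\lambda^2$, the rate for dropping from level $n$ to $n-k$, the total decay rate and the level shift are
\begin{align}
W_{nk}&=w(k)M_{nk}^2,\qquad \gamma_n=\sum_{k=1}^nW_{nk},\nonumber\\
\delta_n&=-\PV_0^\infty\frac{\dd\omega}{2\pi}\,w(\omega)\sum_{j\ge0}\frac{T_{jn}^2(y(\omega))}{\omega+j-n}.\label{eq:shift}
\end{align}
In the slow time $\tau=\lambda^2t$, the Davies equation $\partial_\tau\rho=\LL\rho$ reads
\begin{align}
\partial_\tau\rho_{n+l,n}={}&\sum_{k\ge1}w(k)M_{n+l+k,k}M_{n+k,k}\,\rho_{n+l+k,n+k}\nonumber\\
&-\Gamma^{(l)}_n\rho_{n+l,n},\label{eq:cascade}
\end{align}
where $\Gamma_n^{(l)}=\half(\gamma_{n+l}+\gamma_n)+\ii(\delta_{n+l}-\delta_n)$. It has Lindblad form and contains only downward transitions. The case $l=0$ is a rate equation of the kind found in~\cite{Daley}, while $l=2$ carries the oscillation. From the solution with initial data (\ref{eq:initial}) we form $\NN=\mathrm{Tr}(a^\dag a\rho)$ and $\AA=\mathrm{Tr}(a^2\rho)$.

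In Appendix~\ref{app:limit} we prove that, for every $r>1$, the exact width obeys
\begin{equation}\label{eq:limit}
\lim_{\lambda\to0}\,\sup_{t\ge0}\big|\sigma^2(t)-1-2\NN(\tau)-2\,\mathrm{Re}\big[\ee^{-2\ii t}\AA(\tau)\big]\big|=0 .
\end{equation}
The remaining results concern $\NN$ and $\AA$, so the limit $\lambda\to0$ is always taken first.

It is convenient to use the transpose of \eqr{eq:cascade},
\begin{equation}
(L_lF)_n=\sum_{k=1}^nw(k)M_{n+l,k}M_{nk}F_{n-k}-\Gamma_n^{(l)}F_n . \nonumber
\end{equation}
For $l=0$ we keep only $n\ge1$ and set $F_0=0$. Then $\NN$ and $\AA$ equal
\begin{equation}\label{eq:backward}
\sum_n\rho_{n+l,n}(0)\big(\ee^{\tau L_l}F^{(l)}\big)_n
\end{equation}
for $l=0$ and $l=2$, with $F_n^{(0)}=n$ and $F_n^{(2)}=\sqrt{(n+1)(n+2)}$. Let $\bar L_l$ be obtained from $L_l$ by dropping the shifts and replacing $wM_{n+l,k}M_{nk}$ with the larger number $\half(W_{n+l,k}+W_{nk})$. It generates a Markov chain that can only descend or be removed, and
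\begin{equation}\label{eq:dominate}
|\ee^{\tau L_l}F|\le\ee^{\tau\bar L_l}|F| .
\end{equation}
Every level of this chain has a positive decay rate, because $W_{nn}>0$ for $n\ge1$.

\subsection{Small quench}

For $r$ close to one, only the term $n=0$, $l=2$ of \eqr{eq:backward} is of first order in $\zeta$. The limiting width is
\begin{equation}
\sigma^2=1-2\zeta\,\ee^{-\gamma_2\tau/2}\cos[2t+(\delta_2-\delta_0)\tau]+O(\zeta^2), \nonumber
\end{equation}
where $\gamma_2=W_{21}+W_{22}$. With $y_k=y(k)$,
\begin{equation}
W_{21}=\half w(1)y_1(2-y_1)^2\ee^{-y_1},\quad W_{22}=\half w(2)y_2^2\ee^{-y_2}. \nonumber
\end{equation}

We compare this with the ansatz of~\cite{Johnson} at the same order. A Gaussian of width $1+\sigma_1\cos2t$ stores an energy $\sigma_1^2$, and the Fourier components of its density oscillate with amplitude $y\ee^{-y/2}\sigma_1$. Coherent phonon modes driven by this density absorb a power $\lambda^2W_{22}\sigma_1^2$. The variational amplitude therefore decays at the rate $\lambda^2W_{22}/2$.

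The ansatz thus misses $W_{21}$, the emission of a phonon that changes the parity of the impurity. This is the dipole channel retained by the linearised theories~\cite{Peotta,Lampo}. For $m=2$ and $\mu=1$, the values used in~\cite{Johnson}, the formulae above give a true rate about $1.9$ times the variational one. For a large speed of sound $c=\sqrt{\mu/m}$ the factor grows as $c^2/4$.

\subsection{Large quench}

For $r\gg1$ the impurity occupies levels $n\sim r$. Let $\kappa=4m/(1+m)^2$, and for $l=0,2$ define
\begin{align}
\phi_l(s)&=\frac1{\pi\sqrt2}\int_0^\kappa\frac{1-(1-u)^s\cos l\beta(u)}{u\sqrt{1-u/\kappa}}\,\dd u,\label{eq:phi}\\
\cos\beta(u)&=\frac{1-(1+m)u/2}{\sqrt{1-u}} .\nonumber
\end{align}
Physically, $u$ is the fraction of its energy that the impurity loses on hitting a boson at rest, and $\beta$ is the resulting jump in the phase of its orbit. In Appendix~\ref{app:levels} we prove that, for $s\ge1$ and $n\to\infty$,
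\begin{subequations}\label{eq:power}
\begin{align}
L_l\,n^s&=-[\phi_l(s)+o(1)]\,n^{s-1/2},\\
\bar L_l\,n^s&=-[\phi_0(s)+o(1)]\,n^{s-1/2}.
\end{align}
\end{subequations}

We now deduce that, as $r\to\infty$, the limiting width is
\begin{equation}\label{eq:scaling}
\sigma^2=\frac r2\big[\Phi_0(\xi)-\Phi_2(\xi)\cos2t+o(1)\big],\quad \xi=\tau\sqrt{\frac2r},
\end{equation}
uniformly in time. The real functions $\Phi_l$ start from $\Phi_l(0)=1$ and are determined by their moments
\begin{equation}\label{eq:moments}
\int_0^\infty\xi^p\,\Phi_l(\xi)\,\dd\xi=\frac{p!\;\Gamma(2+p/2)}{\Gamma(3/2)\prod_{i=1}^{p+1}\phi_l(1+i/2)},
\end{equation}
for $p=0,1,2,\dots$. Products of this kind are familiar from self-similar Markov processes~\cite{BertoinYor}, which arise as limits of descending chains~\cite{HaasMiermont}. We argue directly, since the coherences do not form a Markov chain.

First, if $F_n\sim n^s$ with $s\ge1$, then
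\begin{equation}\label{eq:green}
(-L_l)^{-1}F\sim h,\qquad h_n=n^{s+1/2}/\phi_l(s+\half).
\end{equation}
Indeed, $R=F+L_lh$ is $o(n^s)$ by \eqr{eq:power}. For any $\varepsilon>0$ we therefore have $|R|\le-\varepsilon\bar L_ln^{s+1/2}+R'$, where $R'\ge0$ vanishes beyond some level. The sequence $(-\bar L_l)^{-1}R'$ is bounded, because the chain visits each level at most once. By \eqr{eq:dominate}, $|L_l^{-1}R|\le\varepsilon n^{s+1/2}+C_\varepsilon$, which proves \eqr{eq:green}.

Second, integrating \eqr{eq:backward} against $\tau^p$ replaces $\ee^{\tau L_l}$ by $p!\,(-L_l)^{-p-1}$. We apply \eqr{eq:green} $p+1$ times and use
\begin{equation}
\sum_n\rho_{nn}(0)\,n^s\sim(r/2)^s\,\Gamma(s+\half)/\sqrt\pi, \nonumber
\end{equation}
which follows from \eqr{eq:initial} and Stirling's formula. In particular $\NN(0)\sim-\AA(0)\sim r/4$. The moments in $\xi$ of $\NN/\NN(0)$ and $\AA/\AA(0)$ then converge to \eqr{eq:moments}.

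Third, these two ratios are Lipschitz in $\xi$ uniformly in $r$, since $|L_lF^{(l)}|\le C\sqrt{n+1}$. They are bounded in modulus by their counterparts for $\bar L_l$, which are non-increasing and whose moments converge to \eqr{eq:moments} with $l=0$. Every sequence $r\to\infty$ thus has a subsequence along which the ratios converge uniformly. The limits have the moments (\ref{eq:moments}), and their absolute moments are at most $C^{p+1}(p!)^{3/2}$.

Finally, let $f$ be the difference of two such limits. The function $\int f(\xi)\cos(z\sqrt\xi)\,\dd\xi$ is entire in $z$ and all its Taylor coefficients vanish, so $f=0$. The limit is therefore unique. It is real because its moments are real. This completes the proof of \eqr{eq:scaling}.

The moment $p=0$ gives the damping time $t_d=\int_0^\infty\dd t\,\AA/\AA(0)$. In physical units,
\begin{equation}\label{eq:td}
t_d\sim\frac{\hbar^2}{\eta^2g^2n_0\,\phi_2(3/2)}\sqrt{\frac{2\hbar\Omega_1}{\pi m_a}} .
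\end{equation}
It is proportional to the initial velocity spread, and at fixed $\eta g$ it depends on neither the final trap nor the speed of sound. For equal masses $\phi_2(3/2)=\sqrt2(1+\ln2)/\pi$. For a heavy impurity $\phi_l(s)/\kappa\to\sqrt2s/\pi$, and both sets of moments become those of
\begin{equation}
(1+2z^2)\,\mathrm{erfc}\,z-\frac{2z}{\sqrt\pi}\,\ee^{-z^2},\qquad z=\frac{\kappa\xi}{\pi\sqrt2}. \nonumber
\end{equation}
This is the envelope for dry friction, in agreement with the velocity-independent drag on a heavy supersonic impurity~\cite{AP}.

The fact that $\Phi_2$ is real means that the oscillation accumulates no phase shift during the whole damping time. The frequency stays at $2\Omega_2$ to within a vanishing fraction of the damping rate.

\section{Damping at long times}

We now fix any $r>1$. The decay rates of high levels tend to zero, because a fast impurity scatters less often in one dimension. In Appendix~\ref{app:levels} we prove that, for every $\varepsilon>0$,
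\begin{equation}\label{eq:gamma}
\gamma_n\sim\sum_kW_{nk}\big(1-\ee^{-\varepsilon k}\big)\sim\frac{\ln n}{\pi\sqrt{2n}} .
\end{equation}
The logarithm comes from soft collisions near the turning points of the orbit. High levels are rare, with weight $\ee^{-\alpha n+O(\ln n)}$ where $\alpha=\ln(1/\zeta)$, but they are long-lived. A similar competition produces stretched exponentials in diffusion among traps~\cite{GP}.

By \eqr{eq:limit}, the maximum width during one period is $\sigma_+^2=1+2\NN+2|\AA|$. We show that, as $\tau\to\infty$,
\begin{equation}\label{eq:tail}
\ln\big(\sigma_+^2-1\big)\sim-\Big(\frac{3\alpha}{2\pi^2}\Big)^{1/3}(\tau\ln\tau)^{2/3} .
\end{equation}

For the lower bound, $\NN\ge\rho_{nn}(0)\ee^{-\gamma_n\tau}$ for every even $n\ge2$. We must therefore minimise
\begin{equation}\label{eq:cost}
\alpha n+\frac{\tau\ln n}{\pi\sqrt{2n}} .
\end{equation}
The minimum lies at $n\sim[\tau\ln\tau/(3\sqrt2\pi\alpha)]^{2/3}$, and its value is asymptotically $3\alpha n$. This is the exponent in \eqr{eq:tail}.

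For the upper bound we take $E_n=\ee^{\varepsilon n}$ with $0<\varepsilon<\alpha/2$. Then $(\bar L_lE)_n\le-\tilde\gamma_nE_n$, where
\begin{equation}
\tilde\gamma_n=\half\sum_k(W_{n+l,k}+W_{nk})\big(1-\ee^{-\varepsilon k}\big)>0 . \nonumber
\end{equation}
The chain only descends, so $(\ee^{\tau\bar L_l}E)_n\le E_n\ee^{-\tau\gamma^*_n}$ with $\gamma_n^*=\min_{n'\le n}\tilde\gamma_{n'}$. Since $F^{(l)}\le C_\varepsilon E$, Eqs.~(\ref{eq:initial}), (\ref{eq:backward}) and (\ref{eq:dominate}) bound $\NN$ and $|\AA|$ by
\begin{equation}
C_\varepsilon\sum_n\ee^{-(\alpha-\varepsilon)n-\tau\gamma_n^*}\le C'_\varepsilon\max_n\ee^{-(\alpha-2\varepsilon)n-\tau\gamma_n^*}. \nonumber
\end{equation}
By \eqr{eq:gamma}, $\gamma_n^*$ has the same asymptotic form as $\gamma_n$. We recover \eqr{eq:cost} with $\alpha-2\varepsilon$ in place of $\alpha$, and letting $\varepsilon\to0$ proves \eqr{eq:tail}.

The constant in \eqr{eq:tail} depends only on the quench ratio. The mass ratio and the speed of sound have dropped out.

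\section{Discussion and conclusion}

At weak coupling, the variational description of the damping in~\cite{Johnson} can be replaced by a controlled one. The ansatz omits a process that is of the same order as the one it keeps. A damped oscillator describes the response that is linear in the quench, but it fails for large quenches and at late times.

The absence of a frequency shift in the experiment~\cite{Catani} was attributed in~\cite{Johnson} to temperature. Equation~(\ref{eq:scaling}) shows that a large quench also hides the shift at zero temperature. We do not claim a quantitative fit, since the experiment was thermal and reached strong coupling. Equation~(\ref{eq:td}) suggests a direct test: at weak coupling and large $r$, the damping time should grow as $\sqrt{\Omega_1}$ and be insensitive to $\Omega_2$.

Our results have several limits. They concern the Hamiltonian (\ref{eq:H}) in one dimension, so they say nothing about two-phonon terms, an inhomogeneous gas or self-trapping at finite coupling. We have not obtained a rate of convergence in \eqr{eq:limit}. At a fixed small coupling, the tail is therefore established only while it exceeds that error, which is a window in $\tau$ that grows without bound as $\lambda\to0$. Finally, \eqr{eq:tail} holds for $\sigma_+^2-1$ and for $\NN$, whereas for $|\AA|$ alone we have proved only the upper bound.

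\appendix

\section{The weak-coupling limit}\label{app:limit}

We eliminate the phonons exactly from normally ordered equations of motion, as in the theory of radiation reaction~\cite{Ackerhalt}. A related route to Born-Markov error bounds is taken in~\cite{Nathan}. Energy conservation lets us deal with the infinite number of levels.

Let $H_0=H_a+H_b$ and $\|\Psi\|_1=\|(1+H_0)^{1/2}\Psi\|$. For small $\lambda$, \eqr{eq:form} has the following standard consequences. We have $H\ge x^2/2-1$, and $\ee^{-\ii Ht}$ is bounded in $\|\cdot\|_1$ uniformly in $t$. For smooth $f$ of compact support, $\|[f(H)-f(H_0)]\Psi\|_1\le C\lambda\|\Psi\|$. For fixed $s$, $\ee^{-\ii Hs}-\ee^{-\ii H_0s}$ tends to zero uniformly on sets bounded in $\|\cdot\|_1$.

{\em Reduction to bounded energy.} By \eqr{eq:form} and the gap of the tight trap, the initial state is $\chi_1\otimes\Xi+o(1)$ in $\|\cdot\|_1$, with $\|\Xi\|\to1$ and $\|H_b^{1/2}\Xi\|\to0$. Let $\Pi$ project onto the levels $n\le n_*$. Replacing $\chi_1$ by $\Pi\chi_1$ changes both the exact and the limiting width by an amount that vanishes as $n_*\to\infty$, uniformly in $t$ and $\lambda$. We may thus fix $n_*$.

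Choose a smooth $f$ equal to one on $[-1,n_*+\frac14]$ and supported in $(-2,n_*+\half)$. Applying $f(H)$ changes $\Pi\chi_1\otimes\Xi$ by $o(1)$ in $\|\cdot\|_1$. We may therefore assume that $\Psi(t)$ lies in the spectral subspace $\mathcal E$ where $H\le n_*+\half$, and that $\|H_b^{1/2}\Psi(0)\|\to0$. A second cutoff, equal to one on this energy range and vanishing above $n_*+\frac34$, gives
\begin{equation}\label{eq:block}
\sup_t\|(1-\Pi)\Psi(t)\|_1=O(\lambda).
\end{equation}
It remains to study the finite matrix $\varrho=\Pi\,\mathrm{Tr}_b(\ket\Psi\bra\Psi)\,\Pi$.

We also need $\sup_t\|x^2\Psi(t)\|\le C$. For $G=\min(|x|,\ell)$ we have
\begin{align}
\mathrm{Re}\langle G^2\Psi,H\Psi\rangle&=\langle G\Psi,HG\Psi\rangle-\half\|G'\Psi\|^2\nonumber\\
&\ge\half\|xG\Psi\|^2-\|G\Psi\|^2-\half\|\Psi\|^2 .\nonumber
\end{align}
The left side is at most $C\|xG\Psi\|$, and the bound follows as $\ell\to\infty$.

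{\em Exact equations.} For an impurity operator $A=\Pi A\Pi$,
\begin{align}
\partial_t\langle A\rangle&=\ii\langle[H_a,A]\rangle+\ii\lambda\big(J_A-J_{A^\dag}^*\big),\label{eq:eom}\\
J_A&=\int\dd q\,v_q\langle\Psi(t),[\ee^{\ii qx},A]\,b_q\Psi(t)\rangle .\nonumber
\end{align}
We use the pull-through formulae
\begin{align}
&(H+\omega_q)b_q\Psi=b_qH\Psi-\lambda v_q\ee^{-\ii qx}\Psi,\label{eq:static}\\
&b_q\Psi(t)=\ee^{-\ii(H+\omega_q)t}b_q\Psi(0)\nonumber\\
&\qquad-\ii\lambda v_q\int_0^t\dd s\,\ee^{-\ii(H+\omega_q)s}\ee^{-\ii qx}\Psi(t-s).\label{eq:dynamic}
\end{align}
They follow from $[b_q,H]=\omega_qb_q+\lambda v_q\ee^{-\ii qx}$ with an ultraviolet cutoff, and survive its removal by \eqr{eq:form}. We split $J_A$ with a smooth even function $\vartheta(q)$ that equals one for $|q|\le\Lambda$ and zero for $|q|\ge2\Lambda$.

{\em Large momenta.} Let $X^2$ be the supremum of $\int_{|q|>\Lambda}\dd q\,(\omega_q-1)\|b_q\Psi\|^2$ over unit vectors in $\mathcal E$. It is finite. Since $H\ge-1$, \eqr{eq:static} gives
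\begin{equation}
X\le\frac{n_*+1}{\omega_\Lambda-1}X+C\lambda\Lambda^{-1/2}. \nonumber
\end{equation}
Hence $X\le C\lambda\Lambda^{-1/2}$ for large $\Lambda$. By the Cauchy-Schwarz inequality, the part of $J_A$ weighted with $1-\vartheta$ contributes $O(\lambda^2/\Lambda)$ to \eqr{eq:eom}.

{\em Initial phonons.} In the remaining part we insert \eqr{eq:dynamic}. Expand $[\ee^{\ii qx},A]$ in the operators $\ket j\bra{j'}$. The coefficients $d_{jj'}(q)$ have summable suprema on $|q|\le2\Lambda$. By Plancherel's theorem on each half-line, and because $v_q^2/|\omega_q'|\le C\omega_q$, the vector
\begin{equation}
\int\dd q\,\vartheta v_q\,d_{jj'}\,\ee^{-\ii\omega_qt}b_q\Psi(0) \nonumber
\end{equation}
has a norm in $L^2(\dd t)$ of at most $C\sup|d_{jj'}|\,\|H_b^{1/2}\Psi(0)\|$. The first term of \eqr{eq:dynamic} therefore contributes $o(1)$ to the integral of \eqr{eq:eom} over any interval of length $\tau_0/\lambda^2$.

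{\em Memory.} The second term contributes $\lambda^2\int_0^t\dd s\,(K_A+K_{A^\dag}^*)$, where
\begin{align}
K_A(t,s)={}&\int\dd q\,\vartheta v_q^2\,\ee^{-\ii\omega_qs}\nonumber\\
&\times\langle\Psi(t),[\ee^{\ii qx},A]\ee^{-\ii Hs}\ee^{-\ii qx}\Psi(t-s)\rangle .\nonumber
\end{align}
The scalar product has two bounded derivatives in $q$, by the bound on $x^2\Psi$. We change variable to $\omega$ on each half-line and integrate by parts twice. As $w(0)=0$, this gives $|K_A|\le C_\Lambda/(1+s^2)$ for all $t$ and $\lambda$.

For fixed $s$ we may replace $H$ by $H_0$ and then use \eqr{eq:block}. Up to an error that vanishes uniformly in $t$, $K_A$ becomes the expectation in $\varrho(t)$ of
\begin{equation}\label{eq:redfield}
\int\dd q\,\vartheta v_q^2\,\ee^{-\ii\omega_qs}[\ee^{\ii qx},A]\,\ee^{-\ii H_as}\ee^{-\ii qx}\ee^{\ii H_as},
\end{equation}
which obeys the same bound in $s$. By dominated convergence we can make this replacement under the integral. Extending the integral to $s=\infty$ adds an error $O(\lambda^2/(1+t))$.

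{\em Averaging.} In the interaction picture we have obtained $\partial_t\varrho=\lambda^2\mathcal R(t)\varrho+e(t)$, where $\mathcal R$ is $2\pi$-periodic. Over any interval of length $\tau_0/\lambda^2$, the integral of $\|e\|$ is at most $C\tau_0/\Lambda+o(1)$.

To find the mean of $\mathcal R$, let $Y_k$ be the part of $\ee^{-\ii qx}$ that lowers $n$ by $k\in\mathbb Z$. The integral over $s$ in \eqr{eq:redfield} gives $\pi\delta(\omega_q-k)-\ii\mathrm P/(\omega_q-k)$, and the mean keeps $Y_k^\dag AY_k-AY_k^\dag Y_k$. Adding the conjugate term yields the rates and shifts of Sec.~\ref{sec:weak}, with the extra factor $\vartheta$. This mean tends to $\LL$ as $\Lambda\to\infty$.

We now apply Duhamel's formula with the contraction $\ee^{\tau\LL}$. The oscillating part of $\mathcal R$ contributes $O(\lambda^2)$ after an integration by parts. Letting $\lambda\to0$ and then $\Lambda\to\infty$, we find
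\begin{equation}\label{eq:window}
\sup_{t_0\ge0}\,\sup_{\tau\le\tau_0}\|\varrho(t_0+\tau/\lambda^2)-\ee^{\tau\LL}\varrho(t_0)\|\to0 .
\end{equation}
The choice $t_0=0$ proves \eqr{eq:limit} for $\tau\le\tau_0$. For later times we choose $t_0=t-\tau_0/\lambda^2$. On the finite block, $\ee^{\tau\LL}\varrho$ tends exponentially to $\ket0\bra0\,\mathrm{Tr}\varrho$, since $\gamma_n>0$ for $n\ge1$. Both the exact and the limiting state are thus arbitrarily close to this state if $\tau_0$ is large. This proves \eqr{eq:limit}.

\section{Highly excited levels}\label{app:levels}

{\em Bounds on the matrix elements.} Let $k=n-j\ge0$, $y\le Cn$ and
\begin{equation}
D=4yn-(y+k)^2=4yj-(y-k)^2 . \nonumber
\end{equation}
We first show that
\begin{subequations}\label{eq:bounds}
\begin{align}
T_{jn}^2&\le C\min\big(|D|^{-1/2},\,y^{-1/3}\big),\label{eq:bounda}\\
T_{jn}^2&\le Cn^{5/2}(j+1)^{-1/2}D^{-2}\quad\text{if }D<0 .
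\end{align}
\end{subequations}
By symmetry in $j$ and $n$, \eqr{eq:bounda} then also holds for $n<j\le2n$. For $j=0$ the bounds follow from $T_{0n}^2=y^n\ee^{-y}/n!$ and Stirling's formula.

For $j\ge1$ we use that $L_j^{(k)}(y)$ is the coefficient of $z^j$ in $(1+z)^n\ee^{-yz}$. On the circle $z=\sqrt{j/y}\,\ee^{\ii\theta}$ this gives $T_{jn}=\int\dd\theta\,\ee^{f(\theta)}/2\pi$, with
\begin{equation}
f'(\theta)=-\frac{\ii z}{1+z}\,h(\theta),\quad h=2\sqrt{yj}\cos\theta+y-k . \nonumber
\end{equation}
Here $\mathrm{Re}f$ is a concave function of $\mathrm{Re}\,z$, with its maximum at $\mathrm{Re}\,z=(k-y)/2y$. With $\nu=\sqrt{j/n}$, Stirling's formula gives the value $\sqrt\nu\,[1+O(1/j)]$ for $|\ee^f|$ at this maximum. Also $|z/(1+z)|\ge\nu/C$.

The function $1/f'$ is rational in $\ee^{\ii\theta}$ of fixed degree, so its variation on an interval is at most $C$ times its supremum. Integration by parts then shows that the set $|h|\ge b$ contributes at most $C/(b\sqrt\nu)$ to $T_{jn}$. The set $|h|<b$ has length at most $C\min[b|D|^{-1/2},b^{1/2}(yj)^{-1/4}]$. Optimising over $b$ gives \eqr{eq:bounda}. If $D<0$, then $|h|\ge|D|/Cn$ everywhere, which gives the second bound.

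{\em Asymptotic form.} Suppose that $y=mk+O(1)$, $k\to\infty$ and $u=k/n\le\kappa-\varepsilon$. Then $D\sim4mkn(1-u/\kappa)$. There are two saddles $\pm\theta_0$, bounded away from $0$ and $\pi$, at $z_0=(k-y+\ii\sqrt D)/2y$ and its conjugate. They have $|1+z_0|^2=n/y$, $|f''|=\nu\sqrt D$ and $f'''=O(\sqrt D)$.

We expand $f$ to second order within a distance $BD^{-1/4}$ of the saddles. By the bound above, the rest of the circle contributes $O(D^{-1/4}/B)$. Letting $B$ grow slowly, we obtain uniformly
\begin{align}
T_{jn}&=\Big(\frac{2}{\pi\sqrt D}\Big)^{1/2}\Big[\cos\Big(\Theta-\frac\beta2+\frac\pi4\Big)+o(1)\Big],\label{eq:wkb}\\
\Theta&=n\arg(1+z_0)-y\,\mathrm{Im}\,z_0-j\theta_0 .\nonumber
\end{align}
The angle $\beta=\theta_0-\arg(1+z_0)$ has cosine $(2j+k-y)/2\sqrt{jn}$, so it tends to the angle in \eqr{eq:phi}. Stationarity gives $\partial_n\Theta=\arg(1+z_0)$, $\partial_j\Theta=-\theta_0$ and $\partial_y\Theta=-\mathrm{Im}\,z_0$. In particular, raising both $j$ and $n$ by one shifts $\Theta$ by $-\beta+o(1)$ when $u\ge\varepsilon$.

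{\em Sums over final levels.} Let $t$ now denote a detuning. We set $\omega=k+t$ and $y=y(\omega)$, and sum over all $j\ge0$ with $\omega>0$. For $|t|\le\varepsilon_0n$ with a small fixed $\varepsilon_0$,
\begin{equation}
D=(1+m)^2(\omega-\omega_-)(\omega_+-\omega)+O(n), \nonumber
\end{equation}
where $\omega_-=O(t^2/n)$ and $\omega_+=\kappa n+O(t)$. Together with \eqr{eq:bounds} and $|T_{jn}|\le1$, this has three consequences. They are unaffected by bounded shifts of $j$ or $n$.

(i) $\sum_jT_{jn}^2\le C$ for $|t|\le\varepsilon_0n$.

(ii) For bounded $t$ and $1\le\omega\le\kappa n/2$, $T_{jn}^2\le C/\sqrt{n\omega}$.

(iii) For bounded $t$, the terms with $u\ge\kappa-\varepsilon$ sum to $O(\sqrt\varepsilon)+o(1)$.

Next we show that the interference terms $\ee^{2\ii\Theta}$ average out for fixed $t$. We use van der Corput's test~\cite{Titchmarsh}. If $p\ge2$ and the $p$th derivative of a real phase has modulus between $\Delta$ and $C\Delta$ on an interval of length $K\ge1$, the exponential sum over that interval is
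\begin{equation}
O\big(K\Delta^{1/(2P-2)}+K^{1-2/P}\Delta^{-1/(2P-2)}\big),\quad P=2^{p-1}. \nonumber
\end{equation}
This is $o(K)$ when $K^{-3/2}\le\Delta\le K^{-1/2}$.

Along the sum, $\dd\Theta/\dd k=\theta_0-y'\sqrt D/2y$. This is analytic in $k$, and up to $O(u^{-1/2}/k)$ it equals
\begin{equation}
Z(u)=\arccos\frac{(1-m)\sqrt u}{2\sqrt{m(1-u)}}-\sqrt{\frac{m(1-u/\kappa)}u}. \nonumber
\end{equation}
By Cauchy's estimates, the $p$th derivative of $\Theta$ is comparable to $\sqrt n\,k^{1/2-p}$ once $u$ is below a constant depending on $p$. For $k\in[K,2K]$ with $K\ge n^\varepsilon$, we take the smallest $p\ge2$ with $\sqrt nK^{1/2-p}\le K^{-1/2}$. This $p$ is bounded in terms of $\varepsilon$, and the test applies. For $\varepsilon\le u\le\kappa-\varepsilon$ we take $p=2$, after removing small neighbourhoods of the finitely many zeros of $Z'$. By partial summation we conclude:

(iv) In products of two factors (\ref{eq:wkb}), the term containing $2\Theta$ makes a vanishing relative contribution to sums over $n^\varepsilon\le k\le(\kappa-\varepsilon)n$.

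{\em Decay rates.} For $t=0$, \eqr{eq:wkb} and $w(k)\sim\sqrt{2m/k}$ give
\begin{equation}\label{eq:W}
W_{nk}=\frac{1-\sin(2\Theta-\beta)+o(1)}{\pi k\sqrt{2n}\sqrt{1-u/\kappa}} .
\end{equation}
By (iv), this range of $k$ contributes $[1-\varepsilon+o(1)]\ln n/\pi\sqrt{2n}$ to $\gamma_n$. By (ii), $W_{nk}\le C/k\sqrt n$, so the terms $k<n^\varepsilon$ contribute $O(\varepsilon\ln n/\sqrt n)$. The largest $k$ contribute $O(n^{-1/2})$ by (iii), and $\sum_kW_{nk}\ee^{-\varepsilon k}$ is also $O(n^{-1/2})$. This proves \eqr{eq:gamma}.

{\em Level shifts.} Commuting $a^\dag$ and $a$ through $\ee^{-\ii qx}$ gives
\begin{subequations}\label{eq:rec}
\begin{align}
\sqrt{n+1}\,T_{j+1,n+1}&=\sqrt{j+1}\,T_{jn}+\sqrt y\,T_{j+1,n},\label{eq:reca}\\
\sqrt{j+1}\,T_{j+1,n+1}&=\sqrt{n+1}\,T_{jn}-\sqrt y\,T_{j,n+1}.
\end{align}
\end{subequations}
With $Q_j=T_{jn}T_{j,n+1}$ and $T_{-1,n}=0$, it follows that
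\begin{equation}
T_{j+1,n+1}^2-T_{jn}^2=\sqrt{y/(n+1)}\,(Q_{j+1}-Q_j). \nonumber
\end{equation}
Summing by parts in \eqr{eq:shift} gives the exact formula
\begin{align}
\delta_{n+1}-\delta_n&=-\frac1{\pi\sqrt{2n+2}}\,\PV\frac{S_n(t)\,\dd t}{t(t-1)},\label{eq:diff}\\
S_n(t)&=\sum_j\frac{y\,Q_j}{\sqrt{\omega^2+\mu^2}}\bigg|_{\omega=n-j+t>0}.\nonumber
\end{align}
We show that the integral tends to zero. The factor multiplying $Q_j$ is at most $m$. At fixed $\omega$ we have $\sum_j|Q_j|\le1$. In the region $|t|>\varepsilon_0n$ we have $|t|\ge(\omega+n)/C$, so this region contributes $O(1/n)$. Elsewhere $S_n$ is bounded, by (i).

For bounded $t$ and $1/n\le\varepsilon\le1$, the terms with $k\le\varepsilon n$ sum to $O(\sqrt\varepsilon)$. This follows from (i) and (ii), except for the term with $\omega<1$. That term is $O(n^{-1/2})$ by \eqr{eq:bounda} and its factor $y$. Using also (iii), (iv) and \eqr{eq:wkb}, we find for each fixed $t$
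\begin{equation}
S_n(t)\to\frac{\sqrt m}{2\pi}\int_0^\kappa\frac{\cos\arg(1+z_0)}{\sqrt{u(1-u/\kappa)}}\,\dd u , \nonumber
\end{equation}
where $z_0$ is evaluated at $y=mk$. This limit does not depend on $t$.

To control the poles we use $|\partial_qT_{jn}|\le C\sqrt n(|T_{j-1,n}|+|T_{j+1,n}|)$ and $\dd q/\dd\omega\le C/\sqrt{1+\omega}$. By (i), the terms with $k>\varepsilon n$ have a total derivative $O(\varepsilon^{-1/2})$ in $t$, and the full sum has a derivative $O(\sqrt n)$. The first bound, for $\varepsilon\ge1/n$, and the second, for $\varepsilon<1/n$, give $|S_n(t+\varepsilon)-S_n(t)|\le C\sqrt\varepsilon$ near the poles. We may therefore pass to the limit in \eqr{eq:diff}. Since $\mathrm P\!\int\dd t/[t(t-1)]=0$,
\begin{equation}\label{eq:small}
\delta_{n+1}-\delta_n=o(n^{-1/2}).
\end{equation}

{\em Action on powers.} By definition,
\begin{align}
-\frac{L_ln^s}{n^s}={}&\ii(\delta_{n+l}-\delta_n)+\half\sum_kw(k)(M_{n+l,k}-M_{nk})^2\nonumber\\
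&+\sum_{k\le n}w(k)M_{n+l,k}M_{nk}\,[1-(1-u)^s].\nonumber
\end{align}
The first term is negligible by \eqr{eq:small}. For $u\le\varepsilon$, \eqr{eq:reca} and (ii) give $(M_{n+l,k}-M_{nk})^2\le Cu/\sqrt{nk}$. Each summand is then $O(n^{-3/2})$, and this range contributes $O(\varepsilon/\sqrt n)$. By (iii), the range $u\ge\kappa-\varepsilon$ contributes $[O(\sqrt\varepsilon)+o(1)]/\sqrt n$.

In between, \eqr{eq:wkb} and (iv) allow us to replace each $M^2$ by $1/\pi\sqrt D$ and $M_{n+l,k}M_{nk}$ by $\cos(l\beta)/\pi\sqrt D$. With the prefactor of \eqr{eq:W}, the result is a Riemann sum for $\phi_l(s)/\sqrt n$. For $\bar L_l$ the shifts and the factor $\cos l\beta$ are absent. Letting $\varepsilon\to0$ proves \eqr{eq:power}.

\end{document}
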